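\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\TT{{\mathbb T}}
\def\Om{\Omega}
\def\om{\omega}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\re{\operatorname{Re}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Minimal projections and orthogonal expansions]
{Minimal projections and orthogonal expansions in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lebesgue constant, minimal projection, orthogonal polynomials,
convex body, polytope, simplex}
\subjclass{41A10, 41A63, 42C05, 46B20}

\begin{abstract}
Projections onto polynomials of degree at most $n$ are studied on general
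sets in $\RR^d$, $d\ge2$. For every measure, the modulus of the reproducing
kernel is shown to define an operator on $L^2$ of norm $O(n^{(d-1)/2})$,
uniformly in the measure. It follows that every compact set admits a
projection whose uniform norm is $O(n^{(d-1)/2})$. No projection has a norm
of smaller order on a simplex, on a polytope in general position, or on a
convex body with $C^{1,1}$ boundary. On a centrally symmetric polytope the
minimal norm has the exact order $(\log n)^d$, whereas on every other
polytope it is at least $c\sqrt n$.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Lozinskii and Kharshiladze states that every
projection from $C[-1,1]$ onto the polynomials of degree at most $n$ has norm
at least $c\log n$. The partial sums of the Chebyshev series attain this
order. This paper treats the corresponding question in $d\ge2$ variables: how
small can the Lebesgue constant of an orthogonal expansion, or of any other
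projection, be made on a given compact set?

Let $\Pi_n^d$ be the space of real polynomials of total degree at most $n$ in
$d$ variables, and put
$$
 N_n:=\dim\Pi_n^d=\binom{n+d}{d},\qquad r_n:=N_n-N_{n-1}=\binom{n+d-1}{d-1}.
$$
For a nonempty compact set $\Om\subset\RR^d$ let $\Pi_n(\Om)$ be the
restriction of $\Pi_n^d$ to $\Om$, and define
$$
 \lambda_n(\Om):=\inf\{\|P\|:\ P \text{ is a projection from } C(\Om)
 \text{ onto }\Pi_n(\Om)\}.
$$
This number is a lower bound for the Lebesgue constants of partial sums,
interpolation, hyperinterpolation and least squares approximation on $\Om$.

Let $\mu$ be a positive Borel measure on $\RR^d$ with finite moments up to
order $2n$. Choose polynomials $p_j\in\Pi_n^d$ that form an orthonormal basis
of the image of $\Pi_n^d$ in $L^2(\mu)$. The reproducing kernel, the partial
sum operator and the Lebesgue function are
\begin{gather*}
 K_n(\mu;x,y):=\sum_jp_j(x)p_j(y),\qquad
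 S_n(\mu;f,x):=\int f(y)K_n(\mu;x,y)\,d\mu(y),\\
 \Lambda_n(\mu;x):=\int|K_n(\mu;x,y)|\,d\mu(y).
\end{gather*}

Sharp estimates are known for weights whose kernel has a closed formula.
Consider the Jacobi weight $\prod_{i=1}^{d+1}x_i^{\kappa_i-1/2}$, with
$\kappa_i\ge0$ and $x_{d+1}=1-x_1-\dots-x_d$, on the simplex
$T^d=\{x:x_1,\dots,x_{d+1}\ge0\}$. Continuing the work of Li and Xu
\cite{LX}, Dai and Xu \cite{DaiXu} found the order of the norms of all the
Ces\`aro means for this weight. For the partial sums the uniform norm has the
order
\begin{equation}\label{eq:DX}
 n^{\sigma_\kappa},\qquad
 \sigma_\kappa=\frac{d-1}2+\sum_{i=1}^{d+1}\kappa_i-\min_i\kappa_i,
\end{equation}
and they proved the same for the related weights on the sphere and the ball.
The smallest exponent in \eqref{eq:DX} is $(d-1)/2$. It is natural to ask
whether this exponent can be reached on other sets, and whether another
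projection can beat it.

The answer is known when averaging over a group is available. The order of
$\lambda_n$ is $n^{(d-1)/2}$ on the sphere $S^d$ (Daugavet \cite{Dau}) and on
the ball (S\"undermann \cite{Su}), and it is $(\log n)^d$ on the cube (Szili
and V\'ertesi \cite{SV}). See \cite{D1,D2} for recent developments of this
method. On the square, interpolation at the Padua points attains the order
$(\log n)^2$ \cite{Padua}, while on the triangle good nodes have mostly been
sought numerically (see \cite{BKSV}). To our knowledge the order of
$\lambda_n$ has not been determined for the triangle, and the best bound for a
general compact set has been the one given by the theorem of Kadec and Snobar
\cite{KS},
\begin{equation}\label{eq:KS}
 \lambda_n(\Om)\le\sqrt{N_n}=O(n^{d/2}).
\end{equation}

We shall show that the exponent $(d-1)/2$ is universal. It bounds the mean of
the Lebesgue function for every measure, and as a result \eqref{eq:KS} can be
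replaced by $\lambda_n(\Om)\le18\sqrt{r_n}$ for every compact set. We also
prove that this order is exact for all smooth convex bodies and for simplices,
and that a polytope behaves like the cube if and only if it has a center of
symmetry. For instance, $\lambda_n$ has the order $\sqrt n$ on the regular
pentagon and the order $(\log n)^2$ on the regular hexagon.

The upper bound needs no formula for the kernel. We construct, for an
arbitrary measure, an orthonormal system of unimodular rational functions of
low degree, and we observe that multiplication by these functions almost
preserves $\Pi_n^d$. The topological step is a relative of the Hobby--Rice
theorem \cite{HR} and of its complex version \cite{LL}, and its use was
suggested by polynomial partitioning \cite{GK}. The lower bounds are instances
of trace duality, a standard tool for projection constants (see \cite{KT}).
Our test functions concentrate along inscribed ellipses, whose role in
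extremal problems on convex bodies is well established (see \cite{BLM}).

Section 2 contains the main results and derives them from estimates proved
later. The upper estimates for the kernels are the subject of Section 3, and
the lower bounds are the subject of Section 4.

\section{Main results}

We always assume $d\ge2$ and $n\ge2$. The letters $c$ and $C$ stand for
positive constants that do not depend on $n$, and $A\sim B$ means
$cB\le A\le CB$. The Euclidean norm is $\|x\|$, and $\TT=\RR/2\pi\mathbb Z$.
Convex bodies and polytopes are compact and convex, with nonempty interior.

\subsection{General measures and compact sets}
Our basic estimate is the following.

\begin{thm}\label{thm:kernel}
Let $\mu$ be a positive Borel measure on $\RR^d$ with finite moments up to
order $2n$. Then for $f,g\in L^2(\mu)$,
$$
 \iint|K_n(\mu;x,y)f(x)g(y)|\,d\mu(x)\,d\mu(y)
 \le17\sqrt{r_n}\,\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)}.
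$$
In particular, $\|\Lambda_n(\mu;\cdot)\|_{L^2(\mu)}\le17\sqrt{r_n}$ if $\mu$
is a probability measure.
\end{thm}

This is proved in Section 3. By \eqref{eq:DX}, the maximum of the Lebesgue
function can be much larger than its mean. For a suitable measure, however,
the maximum obeys the same bound.

\begin{thm}\label{thm:compact}
For every nonempty compact set $\Om\subset\RR^d$ and every $n$ there is a
probability measure $\mu$ on $\Om$ such that $S_n(\mu)$ is a projection from
$C(\Om)$ onto $\Pi_n(\Om)$ of norm at most $18\sqrt{r_n}$. In particular,
$$
 \lambda_n(\Om)\le18\binom{n+d-1}{d-1}^{1/2}\le C_d\,n^{(d-1)/2}.
$$
\end{thm}

\begin{proof}
We use Ky Fan's inequality \cite{Fan}. Let $\mathcal M$ be a compact convex
set in a Hausdorff topological vector space, and let
$\phi:\mathcal M\times\mathcal M\to\RR$ be continuous in the first variable
and concave in the second. Then there is $\nu^*\in\mathcal M$ with
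$\sup_\nu\phi(\nu^*,\nu)\le\sup_\nu\phi(\nu,\nu)$.

Take for $\mathcal M$ the set of probability measures on $\Om$ with the
weak$^*$ topology. Fix $\mu_0\in\mathcal M$ such that no nonzero element of
$\Pi_n(\Om)$ vanishes on its support, and set
$$
 \mu_\nu:=\frac{\mu_0+17\nu}{18},\qquad
 \phi(\nu,\nu'):=\int\Lambda_n(\mu_\nu;x)\,d\nu'(x).
$$
The Gram matrix in $L^2(\mu_\nu)$ of a fixed basis of $\Pi_n(\Om)$ is
invertible and continuous in $\nu$. Hence $S_n(\mu_\nu)$ is a projection onto
$\Pi_n(\Om)$, and $\nu\mapsto K_n(\mu_\nu)$ is continuous with values in
$C(\Om\times\Om)$. Thus $\phi$ is continuous in $\nu$, and it is affine in
$\nu'$. Taking point masses for $\nu'$, we obtain a measure $\mu=\mu_{\nu^*}$
with
\begin{equation}\label{eq:fan}
 \lambda_n(\Om)\le\|S_n(\mu)\|\le\max_{x\in\Om}\Lambda_n(\mu;x)
 \le\frac{18}{17}\sup_\nu\int\Lambda_n(\mu_\nu;x)\,d\mu_\nu(x).
\end{equation}
Theorem \ref{thm:kernel} completes the proof.
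\end{proof}

The measure in Theorem \ref{thm:compact} may depend on $n$.

\subsection{Convex bodies with curved boundary}
Let $\Om$ be a convex body. We call $\om\in S^{d-1}$ a \emph{round direction}
if some ball of positive radius contained in $\Om$ touches the supporting
hyperplane of $\Om$ with outer normal $\om$.

\begin{thm}\label{thm:smooth}
Let $\Om\subset\RR^d$ be a convex body. Assume that the set of
$\om\in S^{d-1}$ for which both $\om$ and $-\om$ are round has positive
measure. Then
$$
 \lambda_n(\Om)\sim n^{(d-1)/2}.
$$
In particular, this holds for every convex body with $C^{1,1}$ boundary.
\end{thm}

The upper bound comes from Theorem \ref{thm:compact}. The lower bound follows
from Propositions \ref{prop:beam} and \ref{prop:curved}.

\subsection{Polytopes}
Here the order depends on the shape.

\begin{thm}\label{thm:polytope}
Let $\Om\subset\RR^d$ be a polytope.
\begin{enumerate}
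\item[(i)] If $\Om$ is centrally symmetric, then
$\lambda_n(\Om)\sim(\log n)^d$.
\item[(ii)] If $\Om$ is not centrally symmetric, then
$\lambda_n(\Om)\ge c\sqrt n$.
\item[(iii)] If the normals of any $d$ distinct facets are linearly
independent, then $\lambda_n(\Om)\sim n^{(d-1)/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is the combination of Propositions \ref{prop:sym-upper} and
\ref{prop:sym-lower}. If $\Om$ is not centrally symmetric, Propositions
\ref{prop:beam} and \ref{prop:nonsym} give $\lambda_n(\Om)\ge cn^{(k-1)/2}$
for some $2\le k\le d$ such that $k+1$ of the normals are linearly dependent.
This proves (ii). In case (iii) no two facets are parallel, so $\Om$ is not
centrally symmetric, and necessarily $k=d$. The upper bound again comes from
Theorem \ref{thm:compact}.
\end{proof}

\begin{cor}
For a convex polygon, $\lambda_n\sim(\log n)^2$ if it is centrally symmetric,
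and $\lambda_n\sim\sqrt n$ otherwise. For the simplex,
$\lambda_n(T^d)\sim n^{(d-1)/2}$.
\end{cor}

Thus the partial sums in \eqref{eq:DX} with $\kappa=0$ have the optimal order
among all projections. Moreover, Lagrange interpolation has Lebesgue constant
at least $c\sqrt n$ on the triangle and at least $cn$ on the tetrahedron,
however the nodes are chosen. For $d\ge3$ we do not determine the exact order
for the polytopes that are covered by (ii) but not by (iii).

\subsection{Ces\`aro means}
For $\delta\ge0$ the $(C,\delta)$ kernel is the convex combination
$$
 K_n^\delta(\mu)=\frac1{A_n^\delta}\sum_{j=0}^nA_{n-j}^{\delta-1}K_j(\mu),
 \qquad A_j^\delta=\binom{j+\delta}{j}.
$$
For the weights in \cite{DaiXu}, raising $\delta$ lowers the norm until it
becomes bounded. There is no such gain uniformly over all measures.

\begin{cor}
For every $\delta\ge0$,
$$
 \sup_\mu\iint|K_n^\delta(\mu;x,y)|\,d\mu(x)\,d\mu(y)\sim n^{(d-1)/2},
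$$
where $\mu$ runs over the compactly supported probability measures on $\RR^d$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{thm:kernel}, whose proof is valid
for all degrees. For the lower bound let $k=\lfloor\ve n\rfloor$, with $\ve>0$
small and fixed and $n$ large. By \eqref{eq:fan} and Theorem \ref{thm:smooth}
there is a probability measure $\mu$ on the unit ball, with invertible Gram
matrix on $\Pi_k^d$, such that $\iint|K_k(\mu)|\,d\mu\,d\mu\ge c\sqrt{r_k}$.

Form $\mu_R$ by adding to $\mu$ the mass $R^{-2k-1}$, spread uniformly over
the ball of radius $R$. Use the basis consisting of $x^\alpha$ for
$|\alpha|\le k$ and $R^{k+1/2-|\alpha|}x^\alpha$ for $k<|\alpha|\le n$. As
$R\to\infty$, its Gram matrix in $L^2(\mu_R)$ tends to a positive definite
matrix with two diagonal blocks, the first of which is the Gram matrix for
$\mu$. The basis elements of the second kind tend to zero on the unit ball.
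Hence $K_j(\mu_R)\to K_{\min\{j,k\}}(\mu)$ uniformly there, for $j\le n$. With
$\theta=A_{n-k}^\delta/A_n^\delta$ we get
$$
 \liminf_{R\to\infty}\iint|K_n^\delta(\mu_R)|\,d\mu_R\,d\mu_R
 \ge\bigl(c\,\theta-17(1-\theta)\bigr)\sqrt{r_k}.
$$
The mass of $\mu_R$ tends to $1$, and $\theta\to(1-\ve)^\delta$ as
$n\to\infty$. It remains to take $\ve$ small.
\end{proof}

\section{Estimates of the kernels}

\subsection{Unimodular rational functions}
To allow for measures with atoms we work on $X:=\RR^d\times[0,1]$. Functions
on $\RR^d$ are regarded as functions on $X$ that do not depend on the last
variable.

\begin{defn}
A Borel function $F:X\to\CC$ belongs to the class $\mathcal U_D$ if $|F|=1$
everywhere and $F\,\overline G=G$ everywhere on $X$, for some nonzero complex
polynomial $G$ on $\RR^d$ of degree at most $D$.
\end{defn}

Thus $F=G/\overline G$ off the zero set of $G$, and $F$ takes arbitrary
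unimodular values on that set.

\begin{lem}\label{lem:system}
Let $\nu$ be a nonatomic Borel probability measure on $X$. There is an
orthonormal sequence $F_1=1,F_2,F_3,\dots$ in $L^2(\nu)$ such that
$F_j\in\mathcal U_{\sqrt{2j}}$ for all $j$.
\end{lem}

\begin{proof}
Suppose that $F_1,\dots,F_m$ have been chosen, and let
$D=\lfloor\sqrt{2(m+1)}\rfloor$. Since $d\ge2$, we have
$N_D\ge(D+1)^2/2>m+1$. Fix an $(m+1)$-dimensional complex space of polynomials
of degree at most $D$, give it a Hermitian norm, and identify its unit sphere
with $S^{2m+1}$. For $\ve>0$ define a continuous map
$\Psi_\ve:S^{2m+1}\to\CC^m$ by
$$
 \Psi_\ve(G):=\biggl(\int_X\frac{G^2}{|G|^2+\ve}\,\overline{F_j}\,d\nu
 \biggr)_{j=1}^m .
$$
We have $\Psi_\ve(e^{it}G)=e^{2it}\Psi_\ve(G)$, so $\Psi_\ve$ is a section of
the bundle $\mathcal O(2)^{\oplus m}$ over $\CC P^m$. This bundle has Euler
number $2^m\ne0$. Hence $\Psi_\ve$ has a zero $G_\ve$.

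Along a sequence $\ve\to0$, the polynomials $G_\ve$ converge to some $G\ne0$,
and the functions $G_\ve^2/(|G_\ve|^2+\ve)$ converge weakly in $L^2(\nu)$. The
weak limit belongs to the set
$$
 \mathcal C:=\{F\in L^2(\nu):\ |F|\le1,\ \ F=G/\overline G
 \text{ where }G\ne0,\ \ F\perp F_1,\dots,F_m\}.
$$
Being nonempty, convex and weakly compact, $\mathcal C$ has an extreme point
$F$. Suppose that $|F|\le1-\eta$ on a set $A$ of positive measure, with
$\eta>0$. Then $G=0$ a.e.\ on $A$. Since $\nu$ is nonatomic, there is a
nonzero function $u$ supported in $A$ with $|u|\le\eta$ and
$u\perp F_1,\dots,F_m$. Then $F\pm u\in\mathcal C$, a contradiction. So
$|F|=1$ a.e., and after a change on a null set $F_{m+1}:=F$ belongs to
$\mathcal U_D$.
\end{proof}

The next lemma takes the place of the Christoffel--Darboux formula. Let
$\wt\mu$ be the product of $\mu$ and Lebesgue measure on $[0,1]$, and write
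$K(x,y)=K_n(\mu;x,y)$.

\begin{lem}\label{lem:comm}
If $F\in\mathcal U_D$, then
$$
 \iint\Bigl(1-\re F(x)\overline{F(y)}\Bigr)K(x,y)^2\,d\wt\mu(x)\,d\wt\mu(y)
 \le D\,r_n .
$$
\end{lem}

\begin{proof}
We may assume that $D$ is an integer. All spaces in this proof are complex.
Let $H$ be the image of $\Pi_n^d$ in $L^2(\wt\mu)$, and let $P$ and $Q$ be the
orthogonal projections onto $H$ and $\overline FH$. Their kernels are $K(x,y)$
and $\overline{F(x)}K(x,y)F(y)$, so the integral equals $\dim H-\tr(PQ)$. For
any orthonormal basis $(e_i)$ of $H$ we have $\tr(PQ)=\sum_i\|Qe_i\|^2$.
Therefore
$$
 \tr(PQ)\ge\dim(H\cap\overline FH).
$$
Let $G$ be the polynomial associated with $F$. For $q\in\Pi_{n-D}^d$ the
function $\overline Gq=\overline FGq$ lies in $H\cap\overline FH$. Since
$G\ne0$, the space $\overline G\,\Pi_{n-D}^d$ has codimension
$N_n-N_{n-D}\le Dr_n$ in $\Pi_n^d$, where $N_k=0$ for $k<0$. The codimension
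of its image in $H$ is no larger.
\end{proof}

\subsection{Proof of the estimate for a general measure}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
The kernel $|K|$ is symmetric, nonnegative and square integrable. It is
therefore enough to bound
$$
 I:=\iint|K(x,y)|\,v(x)v(y)\,d\wt\mu(x)\,d\wt\mu(y)
$$
for $v\ge0$ with $\|v\|_{L^2(\mu)}=1$. Apply Lemma \ref{lem:system} to
$d\nu=v^2d\wt\mu$, and for $k\ge0$ put
$$
 \Phi_k(x,y):=4^{-k}\sum_{j=1}^{4^k}F_j(x)\overline{F_j(y)},\qquad
 U_k:=\{(x,y):\re\Phi_k(x,y)>\tfrac12\}.
$$
Note that $U_0=X\times X$. Orthonormality gives
$\iint|\Phi_k|^2d\nu\,d\nu=4^{-k}$, whence
\begin{equation}\label{eq:near}
 (\nu\times\nu)(U_k)\le4^{1-k}.
\end{equation}
The function $1-\re\Phi_k$ is nonnegative, and it is at least $\frac12$
outside $U_k$. Averaging Lemma \ref{lem:comm} over $F_1,\dots,F_{4^k}$ gives
\begin{equation}\label{eq:far}
 \iint_{(X\times X)\setminus U_k}K^2\,d\wt\mu\,d\wt\mu
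 \le2\sqrt{2\cdot4^k}\,r_n=2^{k+3/2}r_n .
\end{equation}
For every $L$, the sets $U_k\setminus U_{k+1}$, $0\le k<L$, together with
$U_L$, cover $X\times X$. We apply the Cauchy--Schwarz inequality on each of
them. By \eqref{eq:near}, \eqref{eq:far} and $\iint K^2\le N_n$,
$$
 I\le\sum_{k=0}^{L-1}\bigl(4^{1-k}\,2^{k+5/2}r_n\bigr)^{1/2}
 +\bigl(4^{1-L}N_n\bigr)^{1/2}.
$$
Letting $L\to\infty$ yields
$I\le2^{9/4}(1-2^{-1/2})^{-1}\sqrt{r_n}<17\sqrt{r_n}$.
\end{proof}

The argument uses only that the polynomials have no zero divisors, that
$N_D\ge(D+1)^2/2$, and that $r_n$ increases. So Theorems \ref{thm:kernel} and
\ref{thm:compact} also hold for measures and compact sets on $S^d$, with $r_n$
the dimension of the space of spherical harmonics of degree $n$.

\subsection{A kernel on centrally symmetric polytopes}
After a translation, a centrally symmetric polytope has the form
\begin{equation}\label{eq:sym}
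 \Om=\{x:|\ell_j(x)|\le1,\ 1\le j\le M\},\qquad \ell_j(x)=v_j\cdot x,
\end{equation}
where no two of the vectors $v_j$ are proportional. The dot product is
extended bilinearly to $\CC^d$. Let $I$ run over the subsets of
$\{1,\dots,M\}$ for which $(v_j)_{j\in I}$ is a basis of $\RR^d$. For
$\theta\in\TT^I$ define $z_I(\theta)\in\CC^d$ by
$\ell_j(z_I(\theta))=e^{i\theta_j}$, $j\in I$, and put
$$
 \Sigma_I:=\{\theta\in\TT^I:|\ell_j(z_I(\theta))|\le1\text{ for }1\le j\le M\}.
$$
Then $\re z_I(\theta)\in\Om$ for $\theta\in\Sigma_I$. Let $T_0^*=1$ and
$T_k^*=2T_k$ for $k\ge1$, where $T_k$ is the Chebyshev polynomial. Writing
$|k|=\sum_jk_j$, we define for $f\in C(\Om)$
\begin{equation}\label{eq:Pn}
 P_nf(x):=\sum_I\sum_{k\in\NN_0^I,\,|k|\le n}\ \prod_{j\in I}T^*_{k_j}(\ell_j(x))
 \int_{\Sigma_I}f(\re z_I(\theta))\,e^{-ik\cdot\theta}\frac{d\theta}{(2\pi)^d}.
\end{equation}
The symmetry $\theta\mapsto-\theta$ shows that $P_nf$ is real if $f$ is.

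\begin{prop}\label{prop:sym-upper}
The operator $P_n$ is a projection onto $\Pi_n(\Om)$, and
$\|P_n\|\le C(\log n)^d$.
\end{prop}

\begin{proof}
Let $J(w)=(w+w^{-1})/2$, let $E\subset\CC$ be the interior of the ellipse
$J(\{|w|=2\})$, and let
$\mathcal D=\{\zeta\in\CC^d:\ell_j(\zeta)\in E\text{ for all }j\}$. Assume
first that the real hypersurfaces $\ell_j^{-1}(\partial E)$ meet
transversally. The Bergman--Weil formula \cite{AY,Sh} for the analytic
polyhedron $\mathcal D$ states that, for entire $f$ and $x\in\mathcal D$,
\begin{equation}\label{eq:weil}
 f(x)=\frac1{(2\pi i)^d}\sum_I\int_{\sigma_I}f(\zeta)
 \bigwedge_{j\in I}\frac{d\ell_j(\zeta)}{\ell_j(\zeta)-\ell_j(x)} .
\end{equation}
Here
$\sigma_I=\{\zeta\in\overline{\mathcal D}:\ell_j(\zeta)\in\partial E,\ j\in I\}$
is oriented as a subset of $(\partial E)^I$.

Put $\ell_j(\zeta)=J(2e^{i\theta_j})$ for $j\in I$. Then
$\zeta=z+\bar z/4$ with $z=z_I(\theta)$. For every index $j$, the number
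$\ell_j(\zeta)$ equals $|\ell_j(z)|$ times a point of $\partial E$. Hence
$\zeta\in\sigma_I$ if and only if $\theta\in\Sigma_I$. We insert the expansion
$$
 \frac{dJ(w)}{J(w)-t}=\sum_{k=0}^\infty T_k^*(t)\,w^{-k}\,\frac{dw}w,
 \qquad |w|=2,\quad -1\le t\le1,
$$
into \eqref{eq:weil}. For $x\in\Om$ this expresses $f(x)$ as a sum of the
products $\prod_{j\in I}T^*_{k_j}(\ell_j(x))$ with coefficients
\begin{equation}\label{eq:coef}
 \int_{\Sigma_I}f\Bigl(\frac{\rho z_I(\theta)+\rho^{-1}\overline{z_I(\theta)}}2
 \Bigr)\rho^{-|k|}e^{-ik\cdot\theta}\frac{d\theta}{(2\pi)^d},\qquad\rho=2.
\end{equation}
Now let $f\in\Pi_n^d$. The set $\Sigma_I$ is invariant under
$\theta\mapsto\theta+t(1,\dots,1)$, which multiplies $z$ by $e^{it}$.
Averaging over $t$ replaces the integrand in \eqref{eq:coef} by
$e^{-ik\cdot\theta}$ times the coefficient of $w^{|k|}$ in the Laurent
polynomial $f((wz+w^{-1}\bar z)/2)$. Thus \eqref{eq:coef} does not depend on
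$\rho$, and it vanishes for $|k|>n$. Taking $\rho=1$ gives $P_nf=f$.

In general, replace $\ell_j$ by $t_j\ell_j$. By Sard's theorem, transversality
holds for almost all $(t_1,\dots,t_M)$. For $j\notin I$ the trigonometric
polynomial $|\ell_j(z_I(\theta))|^2$ is not constant, so it equals $1$ only on
a null set. By dominated convergence, the identity $P_nf=f$ persists as all
$t_j$ tend to $1$.

To estimate the norm, write $\ell_j(x)=\cos\varphi_j$ and
$T_k^*(\cos\varphi)=e^{ik\varphi}+e^{-ik\varphi}-\delta_{k,0}$. For fixed $I$,
the kernel in \eqref{eq:Pn} becomes a signed sum of $3^d$ translates of the
functions
$$
 D_m(\theta):=\sum_{k\in\NN_0^m,\,|k|\le n}e^{-ik\cdot\theta},\qquad 0\le m\le d,
$$
each taken in $m$ of the variables. Summation over $k_m$ gives, with
$\theta=(\theta',\theta_m)$,
$$
 D_m(\theta)=\frac{D_{m-1}(\theta')-e^{-i(n+1)\theta_m}
 D_{m-1}(\theta'-\theta_m(1,\dots,1))}{1-e^{-i\theta_m}} .
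$$
By Bernstein's inequality in $L^1$, the integral of $|D_m|$ over $\theta'$ is
at most $C\min\{n,|\theta_m|^{-1}\}\|D_{m-1}\|_1$ for $|\theta_m|\le\pi$.
Induction gives the classical bound $\|D_m\|_1\le C(\log n)^m$, and the
proposition follows.
\end{proof}

\section{Lower bound estimates}

In this section $P$ is an arbitrary projection from $C(\Om)$ onto
$\Pi_n(\Om)$. We extend it linearly to complex functions, which does not
change its norm. An \emph{ellipse} is a curve $\gamma(t)=o+\re(e^{it}z)$ with
$o\in\RR^d$ and $z\in\CC^d$; it may be degenerate. If $p\in\Pi_n^d$, then
$p\circ\gamma$ is a trigonometric polynomial of degree at most $n$. The
support function of $\Om$ is $h(u)=\max_{x\in\Om}u\cdot x$.

\subsection{A general lower bound}
The following definition is modeled on the spherical harmonics
$(x\cdot(a+ib))^k$, with $a,b$ orthonormal, which concentrate on great
circles.

\begin{defn}
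Let $\sigma>0$. A \emph{family of beams of order $\sigma$} on $\Om$ consists
of a measure space $(Z,m)$ with $0<m(Z)<\infty$, a measure preserving flow
$\phi_t$ on $Z$, a measurable map $y:Z\to\Om$, and finitely many measurable
functions $w_l:\Om\times Z\to\{w\in\CC:|w|\le1\}$, subject to four conditions.
\begin{enumerate}
\item[(B1)] The curve $t\mapsto y(\phi_t\zeta)$ is an ellipse, and
$w_l(x,\phi_t\zeta)=e^{-it}w_l(x,\zeta)$.
\item[(B2)] For each $k\in\NN$, the function
$W_k(x,\zeta):=\sum_lw_l(x,\zeta)^k$ is a polynomial of degree at most $k$ in
$x$.
\item[(B3)] For almost every $\zeta$, each of the numbers
$w_l(y(\zeta),\zeta)$ either equals $1$ or has modulus less than $1$, and at
least one of them equals $1$.
\item[(B4)] There is a decomposition $m=\int m_u\,d\rho(u)$ into positive
measures such that $y$ equals a constant $y_u$ almost everywhere with respect
to $m_u$, and
$$
 m_u\{\zeta:|w_l(x,\zeta)|\ge1-\delta^2,\ \arg w_l(x,\zeta)\in\mathcal I\}
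 \le H(u)\,\delta^\sigma
$$
for all $x\in\Om$, all $l$ and $0<\delta\le\delta_0$. Here $H\in L^1(\rho)$,
$0<\delta_0<1$, and $\mathcal I\subset\TT$ is a fixed arc of positive length.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:beam}
If $\Om$ carries a family of beams of order $\sigma$, then
$\lambda_n(\Om)\ge c\,n^{\sigma/2}$.
\end{prop}

\begin{proof}
Let $\chi(\tau)=\sum_jc_je^{ij\tau}$ be a smooth, nonnegative, nonzero
function supported in $\mathcal I$. The number $A:=\sum_{j\le0}c_j$ is not
zero, because $2\re A=\chi(0)+c_0>0$. Put
$$
 Q(w):=\sum_{|j|\le n/2}c_jw^{n+j},
$$
and fix an integer $L\ge\sigma/2$. Let $w=e^{-s+i\tau}$ with $s\ge0$. We
expand $e^{-js}$ by Taylor's formula, with remainder $O(|js|^Le^{ns/2})$, and
use the rapid decay of $c_j$. This gives
$$
 Q(w)=w^n\sum_{k<L}\frac{(is)^k}{k!}\chi^{(k)}(\tau)
 +O\bigl(n^{-L}(1+s)^Le^{-ns}\bigr)+O\bigl(s^Le^{-ns/2}\bigr).
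$$
Consequently,
\begin{equation}\label{eq:Q}
 |Q(w)|\le C|w|^{n/2}\,\mathbf 1_{\mathcal I}(\arg w)+Cn^{-L},\qquad|w|\le1 .
\end{equation}
Define
$$
 f_\zeta:=\sum_lQ(w_l(\cdot,\zeta))=\sum_{|j|\le n/2}c_jW_{n+j}(\cdot,\zeta),
 \qquad J_n:=\int_Z(Pf_\zeta)(y(\zeta))\,dm(\zeta).
$$
We estimate $J_n$ in two ways.

Let $p_{k,\zeta}=PW_k(\cdot,\zeta)$. If $k>n$, then the invariance of $m$ and
(B1) give
$$
 \int_Zp_{k,\zeta}(y(\zeta))\,dm
 =\int_Z\frac1{2\pi}\int_0^{2\pi}e^{-ikt}p_{k,\zeta}(y(\phi_t\zeta))\,dt\,dm=0 .
$$
If $k\le n$, then by (B2) the left side equals $\int W_k(y(\zeta),\zeta)\,dm$.
By (B3) this tends to a limit $b\ge m(Z)$ as $k\to\infty$. So $J_n$ does not
depend on $P$, and $J_n\to Ab\ne0$.

On the other hand, $J_n=\int(Pg_u)(y_u)\,d\rho(u)$, where
$g_u=\int f_\zeta\,dm_u(\zeta)$. We have $|w|^{n/2}\le e^{-n\delta^2/2}$ when
$|w|\le1-\delta^2$. Using \eqref{eq:Q}, and summing (B4) over
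$\delta=2^jn^{-1/2}\le\delta_0$, $j\ge0$, we find for large $n$
$$
 \|g_u\|_\infty\le Cn^{-\sigma/2}\bigl(H(u)+m_u(Z)\bigr).
$$
Hence $|J_n|\le Cn^{-\sigma/2}\|P\|$, which proves the proposition.
\end{proof}

\subsection{Convex bodies with curved boundary}

\begin{prop}\label{prop:curved}
Under the assumption of Theorem \ref{thm:smooth}, $\Om$ carries a family of
beams of order $d-1$.
\end{prop}

\begin{proof}
\emph{Step 1. Coordinates.} By Alexandrov's theorem (see \cite{Sch}), $h$ has
a second order expansion at almost every $\om\in S^{d-1}$. For such $\om$ the
support point $x(\om)$ is unique, and for some $R$ we have
$h(\om')\le x(\om)\cdot\om'+R(1-\om\cdot\om')$ for all $\om'\in S^{d-1}$.
Hence there are $R\ge1$ and a compact set $\Sigma\subset S^{d-1}$ of positive
measure such that, for $\om\in\Sigma$ and $x_\pm=x(\pm\om)$,
\begin{equation}\label{eq:balls}
 B(x_\pm\mp R^{-1}\om,R^{-1})\subset\Om\subset B(x_\pm\mp R\om,R).
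\end{equation}
Here $B(x,r)$ is the closed ball. In the rest of the proof, constants depend
only on $R$ and $d$. We shall fix a small $\eta=\eta(R)\le1$. Passing to a
subset, we may assume that $\Sigma$ has diameter at most $\eta$.

Put $o=(x_++x_-)/2$ and $a=(x_+-x_-)/2$, so that
$R^{-1}\le a\cdot\om\le\|a\|\le R$. Every $x\in\RR^d$ can be written uniquely
as $x=o+\ell a+x'$ with $\ell\in\RR$ and $x'\perp\om$. With $\kappa=1/(3R)$
and $\eta$ small,
\begin{equation}\label{eq:ellipsoids}
 \{\ell^2+\eta^{-2}\|x'\|^2\le1\}\subset\Om\subset
 \{\ell^2+\kappa^2\|x'\|^2\le1\}.
\end{equation}
Indeed, if $x\in\Om$ and $\ell\ge0$, then \eqref{eq:balls} gives
$\|x-x_+\|^2\le2R^2(1-\ell)$, so that $\|x'\|\le3R\sqrt{1-\ell}$. The case
$\ell\le0$ is symmetric. Conversely, the points with
$1-(2R^4)^{-1}\le|\ell|\le1$ and $\|x'\|\le\sqrt{1-\ell^2}/(2R)$ lie in the
inner balls, and the first inclusion follows by convexity.

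\emph{Step 2. The beams.} Let $Z$ be the set of $\zeta=(\om,b,t)$ with
$\om\in\Sigma$, $b\perp\om$, $\|b\|\le\eta$ and $t\in\TT$. Let
$dm=d\om\,db\,dt$, and let the flow be translation in $t$. Define
\begin{align*}
 y(\zeta)&:=o+a\cos t+b\sin t,\\
 w_\pm(x,\zeta)&:=e^{-it}\Bigl[\ell+i\kappa^2b\cdot x'
 \pm i\sqrt{1-\kappa^2\|b\|^2}\sqrt{1-\ell^2-\kappa^2\|x'\|^2}\Bigr].
\end{align*}
Conditions (B1) and (B2) are clear. At $x=y(\zeta)$ one of the two brackets
equals $e^{it}$ and the other equals $\cos t+i(2\kappa^2\|b\|^2-1)\sin t$.
This gives (B3).

In $\om^\perp\times\RR$ consider the unit vector
$V_0=(\kappa b,\sqrt{1-\kappa^2\|b\|^2})$. We can write
$$
 \ell=\cos s,\qquad
 \bigl(\kappa x',\pm\sqrt{1-\ell^2-\kappa^2\|x'\|^2}\bigr)=V\sin s,
$$
with $s\in\TT$, $\|V\|=1$ and $V\cdot V_0\ge0$. Then
$e^{it}w_\pm=\cos s+i(V\cdot V_0)\sin s$. It follows that $|w_\pm|\le1$ and
$\|V-V_0\|^2\sin^2s\le2(1-|w_\pm|^2)$.

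Let $\tau_0=\frac12\arccos\frac{R^2-1}{R^2+1}$ and
$\mathcal I=[\tau_0,2\tau_0]$. Suppose that $|w_\pm|\ge1-\delta^2$ and
$\arg w_\pm\in\mathcal I$. Then $\|V-V_0\|\,|\sin s|\le2\delta$, so for small
$\delta$
\begin{equation}\label{eq:close}
 x=o+a\cos s+b\sin s+e,\quad e\perp\om,\quad\|e\|\le C\delta,\quad
 s-t\in[\tfrac12\tau_0,3\tau_0].
\end{equation}

\emph{Step 3. Two beams through the same point.} Fix $x,y\in\Om$. Let $\zeta$
and $\wt\zeta$ both satisfy \eqref{eq:close}, with $y(\zeta)=y(\wt\zeta)=y$.
Tildes mark the quantities belonging to $\wt\zeta$. Assume that
$\sin t\sin\wt t\ge0$ and $\sin s\sin\wt s\ge0$. Put $\Delta=\om-\wt\om$ and
$\ve=\|\Delta\|\le\eta$. We claim that
\begin{equation}\label{eq:bush}
 \ve\le C\delta\,|\sin t| .
\end{equation}
We may assume $\ve>0$. Comparison of the support functions in \eqref{eq:balls}
gives
\begin{equation}\label{eq:quad}
 \frac{\ve^2}{2R}\le\pm(\wt x_\pm-x_\pm)\cdot\wt\om\le\frac{R\ve^2}2 .
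\end{equation}
The same holds with $\om$ and $\wt\om$ interchanged. Adding, we see that
$$
 p:=(x_+-\wt x_+)\cdot\Delta\quad\text{and}\quad
 q:=-(x_--\wt x_-)\cdot\Delta
$$
lie in $[\ve^2/R,R\ve^2]$. Subtracting the two representations of $x$ gives
\begin{align}\label{eq:diff}
 0={}&(x_+-\wt x_+)\cos^2\tfrac s2+(x_--\wt x_-)\sin^2\tfrac s2
 +(b-\wt b)\sin s\\
 &+\wt a(\cos s-\cos\wt s)+\wt b(\sin s-\sin\wt s)+e-\wt e.\notag
\end{align}
Take the scalar product with $\wt\om$. Using \eqref{eq:quad},
$b\cdot\wt\om=-b\cdot\Delta$ and $e\cdot\wt\om=-e\cdot\Delta$, we obtain
$$
 |\cos s-\cos\wt s|\le C(\ve^2+\eta\ve|\sin s|+\delta\ve).
$$
Let $T=|\sin s|+|\sin\wt s|$. The two sines have the same sign, so
$T|\sin s-\sin\wt s|\le2|\cos s-\cos\wt s|$. Treating the cases $T\ge\ve$ and
$T<\ve$ separately, we get $|\sin s-\sin\wt s|\le C(\ve+\delta)$.

Now take the scalar product of \eqref{eq:diff} with $\Delta$, and set
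$$
 g(\theta):=p\cos^2\tfrac\theta2-q\sin^2\tfrac\theta2+\beta\sin\theta,
 \qquad\beta:=(b-\wt b)\cdot\Delta .
$$
The last two estimates give the first of the inequalities
\begin{equation}\label{eq:g}
 |g(s)|\le C(\eta\ve^2+\delta\ve),\qquad|g(t)|\le C\eta\ve^2 .
\end{equation}
The second follows from the same computation for $y$, where $e=\wt e=0$.

We have $g(\theta)=A+B\cos(\theta-\theta_0)$ with $A=(p-q)/2$ and
$B=((p+q)^2/4+\beta^2)^{1/2}$. Thus $|A|/B\le(R^2-1)/(R^2+1)$, and the two
zeros of $g$ in $\TT$ are at distance at least $4\tau_0$. Since
$s-t\in[\tau_0/2,3\tau_0]$, compactness shows that $|g(s)|+|g(t)|\ge cB$. As
$B\ge\ve^2/R$, it follows from \eqref{eq:g} that $B\le C\delta\ve$ when $\eta$
is small. Therefore $\ve\le C\delta$ and $|\beta|\le C\delta\ve$. This proves
\eqref{eq:bush} if $|\sin t|\ge1/(2R)$. Otherwise
$$
 \frac{\ve^2}{2R}\le\bigl|p\cos^2\tfrac t2-q\sin^2\tfrac t2\bigr|
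 \le C\eta\ve^2+C\delta\ve|\sin t|,
$$
and \eqref{eq:bush} follows again for small $\eta$.

\emph{Step 4. Condition} (B4). For fixed $\om$, the map $(b,t)\mapsto y$ is
two-to-one almost everywhere onto the inner ellipsoid in
\eqref{eq:ellipsoids}, and $dy=(a\cdot\om)|\sin t|^d\,db\,dt$. Hence
$m=\int_\Om m_y\,dy$, where $dm_y=(a\cdot\om)^{-1}|\sin t|^{-d}d\om$ on each
of the two sheets. Moreover,
$\dist(y,\partial\Om)\le R(1-|\cos t|)\le R\sin^2t$.

For an interior point $y$, divide the $\zeta$ with $y(\zeta)=y$ that belong to
the set in (B4) into four classes, according to the signs of $\sin t$ and
$\sin s$. In each nonempty class choose $\zeta$ for which $|\sin t|$ is at
most twice its infimum over the class. By \eqref{eq:bush}, the $m_y$-measure
of the class is at most
$$
 C(\delta|\sin t|)^{d-1}|\sin t|^{-d}
 \le C\delta^{d-1}\dist(y,\partial\Om)^{-1/2}.
$$
The last factor is integrable over a convex body, so (B4) holds with
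$\sigma=d-1$.
\end{proof}

\subsection{Polytopes without a center of symmetry}
Let $\Om=\{x:u_j\cdot x\le h_j\text{ for all }j\}$, where the $u_j$ are the
outer unit normals of the facets. We may assume that all $h_j$ are positive. A
\emph{positive circuit} is a set of normals that satisfies exactly one linear
relation up to a factor, in which all coefficients can be taken positive.

\begin{lem}\label{lem:ellipse}
If $\Om$ is not centrally symmetric, then for some $2\le k\le d$ there is an
ellipse in $\Om$ that meets exactly $k+1$ facets, and the normals of these
facets form a positive circuit.
\end{lem}

\begin{proof}
For $z\in\CC^d\setminus\{0\}$ and $s\ge0$, the ellipse $o+s\re(e^{it}z)$ lies
in $\Om$ if and only if
\begin{equation}\label{eq:LP}
 u_j\cdot o+s|u_j\cdot z|\le h_j\quad\text{for all }j .
\end{equation}
Let $s(z)$ be the largest $s$ for which such an $o$ exists. By linear
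programming duality,
$$
 \frac1{s(z)}=\max_{\alpha\in\mathcal A}L_\alpha(z),\qquad
 L_\alpha(z):=\sum_j\alpha_j|u_j\cdot z|,
$$
where $\mathcal A=\{\alpha\ge0:\sum\alpha_ju_j=0,\ \sum\alpha_jh_j=1\}$. Each
vertex of $\mathcal A$ is supported on a positive circuit. Call a vertex a
\emph{strip} if its circuit is a pair $\{u,-u\}$. For a strip,
$L_\alpha(z)=|u\cdot z|/W(u)$, where $W(u)=(h(u)+h(-u))/2$ is the support
function of $\Om_0=(\Om-\Om)/2$.

\emph{Case 1. For some $z$ no strip is maximizing.} The set of such $z$ is
open. Choose $z$ in it with the smallest number of maximizing vertices. The
same vertices are then maximizing near $z$. If $\alpha$ and $\alpha'$ are two
of them, then $L_\alpha=L_{\alpha'}$ on an open set. Both functions are real
analytic on the complement of the complex hyperplanes $u_j\cdot z=0$, which is
connected and dense, so they agree everywhere.

The functions $|u\cdot z|$ for pairwise nonparallel $u$ are linearly
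independent, since each is singular only on its own hyperplane. A circuit with
at least three elements contains no parallel normals. Hence the two circuits
consist of the same normals up to signs, with the same coefficients. By
uniqueness of the relation, the signs are all equal. If they were all
negative, two opposite constraints in \eqref{eq:LP} would be equalities at an
optimal solution, and a strip would be maximizing. So $\alpha=\alpha'$, and
the dual problem has a unique solution.

The strict complementarity theorem \cite{GT} provides a pair of optimal
solutions in which a constraint is an equality exactly when its dual variable
is positive. The corresponding ellipse meets exactly the facets in the support
of $\alpha$, as required.

\emph{Case 2. For every $z$ some strip is maximizing.} We show that $\Om$ is a
translate of $\Om_0$, contrary to the hypothesis. Suppose that
$|u\cdot z|\le W(u)$ for all $u$, that is, the ellipse $\re(e^{it}z)$ lies in
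$\Om_0$. Then $s(z)\ge1$, so there is $o$ with $u\cdot o+|u\cdot z|\le h(u)$
for all $u$. Applying this to $\pm u$, we find
\begin{equation}\label{eq:contact}
 h(u)-W(u)=o\cdot u\quad\text{whenever}\quad|u\cdot z|=W(u).
\end{equation}
Take for $z$ a vertex $f$ of $\Om_0$. Then \eqref{eq:contact} shows that
$h(u)-W(u)=o_f\cdot u$ on the normal cone $N_f$, for a unique vector $o_f$.

Let $f=g+e$ and $f'=g-e$ be adjacent vertices of $\Om_0$. The cone
$N=N_f\cap N_{f'}$ spans $e^\perp$. For $-1\le\rho\le1$ put
$z_\rho=g+\rho e+ir(\rho)e$, where
$$
 r(\rho):=\min_v\frac{\bigl(W(v)^2-(v\cdot(g+\rho e))^2\bigr)^{1/2}}{|v\cdot e|}
$$
and $v$ runs over the facet normals of $\Om_0$ with $v\cdot e\ne0$. The
ellipse $\re(e^{it}z_\rho)$ lies in $\Om_0$. The equality
$|u\cdot z_\rho|=W(u)$ holds for $u\in N$ and for every minimizing $v$. Since
$N$ and $v$ span $\RR^d$, the vector $o(\rho)$ in \eqref{eq:contact} is
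determined by any one minimizing $v$. So $o(\rho)$ is constant on each of
finitely many closed sets that cover $[-1,1]$, and hence it is constant.

For $\rho=1$ the equality holds on all of $N_f$, so $o(1)=o_f$. Likewise
$o(-1)=o_{f'}$. The graph of $\Om_0$ is connected, so all the $o_f$ coincide.
Thus $h-W$ is linear, and $\Om$ is a translate of $\Om_0$.
\end{proof}

\begin{prop}\label{prop:nonsym}
If the polytope $\Om$ is not centrally symmetric, then it carries a family of
beams of order $k-1$, where $k$ is given by Lemma \ref{lem:ellipse}.
\end{prop}

\begin{proof}
Let $\gamma_0$ be the ellipse of the lemma. After an affine change of
variables, the $k+1$ facets it meets define the prism $T^k\times\RR^{d-k}$.
This prism contains $\Om$ and coincides with $\Om$ near $\gamma_0$.

Consider the quadruples $\zeta=(a,b,o,z)$, where $a,b\in\RR^{k+1}$ are
orthonormal, $o\in\RR^{d-k}$ and $z\in\CC^{d-k}$. Let $m$ be the product of
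the rotation invariant measure in $(a,b)$ and Lebesgue measure in $(o,z)$. The
flow multiplies $a+ib$ by $e^{-it/2}$ and $z$ by $e^{it}$. Put
$$
 y(\zeta):=(a_1^2,\dots,a_k^2,\,o+\re z).
$$
Each orbit is mapped by $y$ to an ellipse in the prism. Let $Z$ be the
compact invariant set of those $\zeta$ whose ellipse lies in $\Om$.

The barycentric coordinates of $T^k$ along $\gamma_0$ are nonnegative
trigonometric polynomials of degree at most one, each of which has a zero. So
they have the form $(a_j\cos\frac t2+b_j\sin\frac t2)^2$. Their sum is $1$,
which forces $a$ and $b$ to be orthonormal. Thus $\gamma_0$ comes from an
interior point of $Z$, and $m(Z)>0$.

For $x\in\Om$ let
$\xi=(\sqrt{x_1},\dots,\sqrt{x_k},\sqrt{1-x_1-\dots-x_k})\in S^k$, and define
$$
 w_\ve(x,\zeta):=\Bigl(\sum_{j=1}^{k+1}\ve_j\xi_j(a_j+ib_j)\Bigr)^2,
 \qquad\ve\in\{1,-1\}^{k+1}.
$$
Then $|w_\ve|\le1$ and (B1) holds. The sum $\sum_\ve w_\ve^n$ is homogeneous
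of degree $2n$ in $\xi$ and even in each $\xi_j$, which gives (B2). At
$x=y(\zeta)$ we have $\xi_j=|a_j|$. If $(\ve_j|a_j|)_j=\pm a$, then $w_\ve=1$.
Otherwise $|w_\ve|<1$ unless this vector lies in the plane of $a$ and $b$. For
given $a$ this leaves two choices of $b$, a null set since $k\ge2$. So (B3)
holds.

For (B4) take $u=(a,o+\re z)$, which ranges over a bounded set. Then $m_u$ is
a restriction of $db\,dz$, with $z$ bounded. Write
$(\ve_j\xi_j)_j=a\cos\theta+V\sin\theta$ with a unit vector $V\perp a$. Then
$$
 w_\ve=\bigl(\cos\theta+i(V\cdot b)\sin\theta\bigr)^2,\qquad
 1-|w_\ve|=\bigl(1-(V\cdot b)^2\bigr)\sin^2\theta .
$$
Let $\mathcal I=[\pi/2,3\pi/2]$. If $\arg w_\ve\in\mathcal I$, then
$\sin^2\theta\ge\frac12$. If also $|w_\ve|\ge1-\delta^2$, then $b$ lies within
$2\delta$ of $V$ or $-V$. These two caps of a $(k-1)$-dimensional sphere have
measure at most $C\delta^{k-1}$.
\end{proof}

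\subsection{Centrally symmetric polytopes}
Near the center, a projection acts on exponentials much as a polyhedral
Fourier partial sum does. We test it with products of the bounded sums
$\sum k^{-1}\sin kt$, following Fej\'er's proof of Faber's theorem.

\begin{prop}\label{prop:sym-lower}
If $\Om$ is a centrally symmetric polytope, then
$\lambda_n(\Om)\ge c(\log n)^d$.
\end{prop}

\begin{proof}
Let $\Om$ be given by \eqref{eq:sym}. We may assume that $\Om$ lies in the
unit ball and that $n$ is large. The function $h$ is the norm whose unit ball
is $\Om^\circ=\operatorname{conv}\{\pm v_j\}$. Put
$$
 L=\lfloor n^{4/5}\rfloor,\quad q(x)=(1-\|x\|^2)^L,\quad
 \psi(y)=n^{3d/5}\psi_0(n^{3/5}y),\quad e_\xi(x)=e^{i\xi\cdot x},
$$
where $\psi_0$ is a smooth probability density supported in the unit ball.
Define
$$
 \Theta(\xi):=\int P(qe_\xi)(y)\,e^{-i\xi\cdot y}\psi(y)\,dy .
$$
We first show that
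\begin{equation}\label{eq:Theta}
 \Theta(\xi)=O(n^{-1/5}\|P\|)+
 \begin{cases}1,&h(\xi)\le n-3L,\\0,&h(\xi)\ge n+3L.\end{cases}
\end{equation}

For $k\in\NN_0$ write $(\sqrt{1-t^2}+it)^k=A_k(t)+\sqrt{1-t^2}B_k(t)$, with
polynomials of degrees at most $k$ and $k-1$. Changing the sign of the root
shows that both terms have modulus at most $1$ on $[-1,1]$. Hence the
polynomial $E_k=A_k+(1-t^2)B_k$, of degree at most $k+1$, satisfies
$|E_k|\le1$ and $|E_k(t)-e^{ik\arcsin t}|\le t^2$ there. Put
$E_{-k}=\overline{E_k}$.

Let $h(\xi)\le n-3L$. Write $\xi=\sum t_jv_j$ with $\sum|t_j|=h(\xi)$, and
round each $t_j$ toward zero to an integer $k_j$. The polynomial
$p=\prod_jE_{k_j}\circ\ell_j$ satisfies $\deg(qp)\le n$ and
$|p-e_\xi|\le C(\|x\|+n\|x\|^3)$ on $\Om$. Since $0\le q\le e^{-L\|x\|^2}$, we
get $\|qp-qe_\xi\|_\infty\le Cn^{-1/5}$. As $P(qp)=qp$ and
$\int q\psi=1+O(n^{-2/5})$, the first case of \eqref{eq:Theta} follows.

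Let $h(\xi)\ge n+3L$, and now put $p=P(qe_\xi)$. Choose $v\in\partial\Om$ with
$\xi\cdot v=h(\xi)$, and write $y=y_0+tv$ with $y_0\perp v$. On the support of
$\psi$ we have $\|y_0\|+|t|\le Cn^{-3/5}$. For a suitable constant $C_1$ the
ellipse
$$
 \gamma(t)=(1-C_1n^{-3/5})(y_0+v\sin t)
$$
lies in $\Om$, and $\|\gamma(t)-y\|\le Cn^{-6/5}$ on that support. Bernstein's
inequality gives $\|\nabla p\|\le Cn\|P\|$ near the origin. So replacing
$p(y)$ by $p(\gamma(t))$ in $\Theta(\xi)$ causes an error $O(n^{-1/5}\|P\|)$.
For fixed $y_0$, the function $p(\gamma(t))e^{-i\xi\cdot y}$ is a sum of
$2n+1$ exponentials in $t$. Their coefficients are bounded by $\|P\|$, and
their frequencies have modulus at least $3L$. Six integrations by parts in $t$
bound the total contribution by $Cn(n^{3/5}/L)^6\|P\|\le Cn^{-1/5}\|P\|$. This
proves \eqref{eq:Theta}.

Choose faces $\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_d=\Om^\circ$
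with $\dim\Gamma_j=j$, and points $\xi_j$ in their relative interiors, with
$\xi_d=0$. Put $b_j=\xi_j-\xi_{j-1}$ and $\alpha=1/(20d)$. Let $k$ run over
the integer vectors with
$$
 n^{1-2j\alpha}\le|k_j|\le n^{1-(2j-1)\alpha},\qquad1\le j\le d,
$$
and put $\xi(k)=n\xi_0+\sum_jk_jb_j$.

If all $k_j$ are positive, then $\xi(k)/n$ is a convex combination of
$\xi_0,\dots,\xi_d$ in which $\xi_d$ has weight $k_d/n$. Hence
$h(\xi(k))\le n-n^{9/10}$. Otherwise let $j$ be the first index with $k_j<0$.
Choose $x\in\Om$ such that $\xi\cdot x\le1$ on $\Om^\circ$, with equality
exactly on $\Gamma_{j-1}$. Then $b_l\cdot x=0$ for $l<j$ and $b_j\cdot x<0$,
so
$$
 h(\xi(k))\ge\xi(k)\cdot x\ge n+(c-Cn^{-\alpha})|k_j|\ge n+c'n^{9/10}.
$$
Thus \eqref{eq:Theta} applies to every $\xi(k)$, and it gives
\begin{equation}\label{eq:sum}
 \biggl|\sum_k\frac{\Theta(\xi(k))}{k_1\cdots k_d}\biggr|
 \ge c(\log n)^d-Cn^{-1/5}(\log n)^d\|P\| .
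\end{equation}
On the other hand, the function
$$
 f(x):=\sum_k\frac{e_{\xi(k)}(x)}{k_1\cdots k_d}
 =e_{n\xi_0}(x)\prod_{j=1}^d\sum_{k_j>0}\frac{2i\sin(k_jb_j\cdot x)}{k_j}
$$
is bounded on $\RR^d$ uniformly in $n$. The sum in \eqref{eq:sum} equals
$\int P\bigl(q\,f(\cdot-y)\bigr)(y)\,\psi(y)\,dy$, so its modulus is at most
$C\|P\|$. Comparison with \eqref{eq:sum} gives $\|P\|\ge c(\log n)^d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} L. A. Aizenberg and A. P. Yuzhakov,
\emph{Integral Representations and Residues in Multidimensional Complex
Analysis}, Amer. Math. Soc., Providence, 1983.

\bibitem{BKSV} L. Bia{\l}as-Cie\.z, D. J. Kenne, A. Sommariva and M. Vianello,
Evaluating Lebesgue constants by Chebyshev polynomial meshes on cube, simplex,
and ball, \emph{Electron. Trans. Numer. Anal.} \textbf{60} (2024), 428--445.

\bibitem{Padua} L. Bos, M. Caliari, S. De Marchi, M. Vianello and Y. Xu,
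Bivariate Lagrange interpolation at the Padua points: the generating curve
approach, \emph{J. Approx. Theory} \textbf{143} (2006), 15--25.

\bibitem{BLM} D. Burns, N. Levenberg and S. Ma'u,
Pluripotential theory for convex bodies in $\RR^N$,
\emph{Math. Z.} \textbf{250} (2005), 91--111.

\bibitem{DaiXu} F. Dai and Y. Xu,
Ces\`aro means of orthogonal expansions in several variables,
\emph{Constr. Approx.} \textbf{29} (2009), 129--155; arXiv:0705.2477.

\bibitem{Dau} I. K. Daugavet,
Some applications of the Marcinkiewicz--Berman identity,
\emph{Vestnik Leningrad Univ. Math.} \textbf{1} (1974), 321--327.

\bibitem{D1} A. Defant, D. Galicer, M. Mansilla, M. Masty{\l}o and S. Muro,
Minimal projections onto spaces of polynomials on real euclidean spheres,
arXiv:2405.12123.

\bibitem{D2} A. Defant, D. Galicer, M. Mansilla, M. Masty{\l}o, S. Muro and
P. Zadunaisky, Projection constants of polynomial spaces via representation
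theory, arXiv:2609.22050.

\bibitem{Fan} K. Fan, A minimax inequality and applications, in
\emph{Inequalities III}, Academic Press, New York, 1972, 103--113.

\bibitem{GT} A. J. Goldman and A. W. Tucker, Theory of linear programming, in
\emph{Linear Inequalities and Related Systems}, Princeton Univ. Press, 1956,
53--97.

\bibitem{GK} L. Guth and N. H. Katz,
On the Erd\H os distinct distances problem in the plane,
\emph{Ann. of Math.} \textbf{181} (2015), 155--190.

\bibitem{HR} C. R. Hobby and J. R. Rice,
A moment problem in $L_1$ approximation,
\emph{Proc. Amer. Math. Soc.} \textbf{16} (1965), 665--670.

\bibitem{KS} M. I. Kadec and M. G. Snobar,
Certain functionals on the Minkowski compactum,
\emph{Mat. Zametki} \textbf{10} (1971), 453--457.

\bibitem{KT} H. K\"onig and N. Tomczak-Jaegermann,
Norms of minimal projections,
\emph{J. Funct. Anal.} \textbf{119} (1994), 253--280.

\bibitem{LL} O. Lazarev and E. H. Lieb,
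A smooth, complex generalization of the Hobby--Rice theorem,
\emph{Indiana Univ. Math. J.} \textbf{62} (2013), 1133--1141.

\bibitem{LX} Zh.-K. Li and Y. Xu,
Summability of orthogonal expansions of several variables,
\emph{J. Approx. Theory} \textbf{122} (2003), 267--333.

\bibitem{Sch} R. Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge Univ. Press, 2014.

\bibitem{Sh} B. V. Shabat,
\emph{Introduction to Complex Analysis, Part II},
Amer. Math. Soc., Providence, 1992.

\bibitem{Su} B. S\"undermann,
On projection constants of polynomial spaces on the unit ball in several
variables, \emph{Math. Z.} \textbf{188} (1984), 111--117.

\bibitem{SV} L. Szili and P. V\'ertesi,
On multivariate projection operators,
\emph{J. Approx. Theory} \textbf{159} (2009), 154--164.

\end{thebibliography}

\end{document}
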